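\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\title{Fourier orthogonal projections of every admissible trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projection in a rotation algebra, rational or irrational, is shown to be unitarily equivalent to a flip invariant projection orthogonal to its Fourier transform exactly when its trace is less than $1/2$. For all integers $a,b$, such projections of trace $a+b\theta$ can be chosen to form a continuous field over the whole interval $0<a+b\theta<1/2$. The same holds for every pair of finite groups $H\subsetneq G\subset SL_2(\Z)$, with $1/[G:H]$ in place of $1/2$. For trace $\theta$ an explicit formula is given in terms of Gaussians. The construction from an even Schwartz function, which Walters carried out for $\theta<0.2345$, is shown to be possible precisely when $\theta<1/2$ and $\theta\ne\frac13,\frac25,\frac37,\dots$.
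\end{abstract}

\maketitle

\section{Introduction}

For real $\theta$, let $A_\theta$ be the universal C*-algebra of two unitaries with $VU=e^{2\pi i\theta}UV$, and let $\tau$ be its canonical trace. The group $SL_2(\Z)$ acts on $A_\theta$. Its element $\sigma\colon U\mapsto V\mapsto U^{-1}$ is the Fourier transform, and $\sigma^2$ is the flip. Motivated by Elliott's inductive limit problem for $\sigma$, Walters \cite{W1} constructed, for $0<\theta<0.2345$, a projection $e$ of trace $\theta$ with
\begin{equation}\label{FO}
e\sigma(e)=0,\qquad \sigma^2(e)=e.
\end{equation}
For irrational $\theta$ he later showed in \cite{W3} that every number in $(\Z+\Z\theta)\cap(0,\frac12)$ is the trace of such a projection. He also treated there projections orthogonal to their whole Fourier orbit, and suggested that the automorphisms of orders three and six should behave similarly. That argument uses the density of $\Z+\Z\theta$ and comparison of invariant projections by their traces, and both fail when $\theta$ is rational. Here we determine the exact range for all angles and all the finite groups, and we show that the projections can be chosen continuously in $\theta$ throughout that range.

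Let $H\subsetneq G$ be finite subgroups of $SL_2(\Z)$, so that $G$ is cyclic of order $2,3,4$ or $6$, and put $n=[G:H]$. Call a projection $e$ \emph{$(G,H)$-orthogonal} if it is fixed by $H$ and the $n$ projections $g(e)$, $gH\in G/H$, are mutually orthogonal. Condition \eqref{FO} is the case $(G,H)=(\Z_4,\Z_2)$.

\begin{theorem}\label{main}
Let $a$ and $b\ne0$ be integers. Over the interval
\[
I=\{\theta\in\R:\ 0<a+b\theta<1/n\}
\]
there is a continuous field of $(G,H)$-orthogonal projections $e_\theta\in A_\theta$ with $\tau(e_\theta)=a+b\theta$. No rotation algebra contains a $(G,H)$-orthogonal projection of trace at least $1/n$.
\end{theorem}

At a single angle this gives the following.

\begin{corollary}\label{cor}
Let $\theta$ be any real number. A projection $f\in A_\theta$ is unitarily equivalent to a $(G,H)$-orthogonal projection if and only if $\tau(f)<1/n$, and the latter projection can then be taken smooth. The traces of the $(G,H)$-orthogonal projections form the set $(\Z+\Z\theta)\cap[0,1/n)$. In particular, for $0<\theta<1$, there is a projection of trace $\theta$ satisfying \eqref{FO} if and only if $\theta<\frac12$.
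\end{corollary}

\begin{proof}
As recalled in Section 2, a class in $K_0(A_\theta)\cong\Z^2$ is a pair $(a,b)$, and its trace is $a+b\theta$. If this lies in $(0,1/n)$ then $b\ne0$, and the projection $e_\theta$ of Theorem \ref{main} represents the class. By cancellation, $e_\theta$ is unitarily equivalent to every projection in its class. Smoothness comes from Lemma \ref{perturb}. The remaining assertions follow from the last sentence of the theorem.
\end{proof}

Boca \cite{B} obtained Fourier invariant projections of trace $\theta$ from a Gaussian, and Luef \cite{L} related their range of existence to the density theorems for Fock space. Continuous fields of invariant projections were studied in \cite{W2}. In the introduction of \cite{W1} it was expected that \eqref{FO} could be solved with trace $|q\theta-p|$ when $p/q$ is close enough to $\theta$ and satisfies a quadratic residue condition. By Corollary \ref{cor}, all that is needed is $|q\theta-p|<\frac12$.

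Behind Theorem \ref{main} is a classification of all orthogonal projections.

\begin{theorem}\label{class}
Let $\theta$ be real. A projection $f\in A_\theta^H$ is unitarily equivalent in $A_\theta^H$ to a $(G,H)$-orthogonal projection $e$ if and only if $\tau(f)<1/n$ and $\bigoplus_{gH\in G/H}g(f)$ is Murray--von Neumann subequivalent to $1$ over $A_\theta^H$. The projection $e$ is unique up to conjugation by a unitary of $A_\theta^G$.
\end{theorem}

The projection of \cite{W1} has the form $\langle h,h\rangle_D$, where $h$ is an even Schwartz function and the inner products are those of Rieffel's bimodule for the lattice $D=\sqrt\theta\,\Z^2$. We find the exact range of this construction too.

\begin{theorem}\label{schwartz}
Let $0<\theta<1$.
\begin{enumerate}
\item[(i)] There is a Schwartz function $h$ with $\langle h,h\rangle_{D^\perp}=1$, $\langle h,\hat h\rangle_{D^\perp}=0$ and $\langle h,h\rangle_D$ flip invariant if and only if $\theta<\frac12$. One such function is given by formula \eqref{explicit} below.
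\item[(ii)] There is an even function with these properties if and only if $\theta<\frac12$ and $\theta$ is not of the form $p/(2p+1)$ with $p$ a positive integer.
\end{enumerate}
\end{theorem}

\begin{remark}
At a single irrational angle, Corollary \ref{cor} and Theorem \ref{class} are essentially in \cite{W3} for $G=\Z_4$, and they follow quickly from \cite{ELPW} for the other groups. What is new is the rational case, the fields, and Theorem \ref{schwartz}. Part (ii) of that theorem shows that the rational obstructions really occur: a field built from even functions cannot cross $\theta=\frac13$. The main work in Theorem \ref{main} is to find one equivariant $K$-theory class that avoids the obstructions at all rational points of $I$ simultaneously.
\end{remark}

\section{Preliminaries}

For $m,k\in\Z^2$ put $W_m=e^{\pi i\theta m_1m_2}U^{m_1}V^{m_2}$ and $[m,k]=m_2k_1-m_1k_2$. Then
\[
W_mW_k=e^{\pi i\theta[m,k]}W_{m+k},\qquad g(W_m)=W_{gm}\quad(g\in SL_2(\Z)).
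\]
For a compact interval $J$, let $A_J$ be the C*-algebra of continuous sections of $(A_\theta)_{\theta\in J}$; it is generated by $C(J)$ and the sections $W_m$. An element $\sum c_mW_m$ of $A_\theta$ or $A_J$ is \emph{smooth} if the norms of its coefficients decrease rapidly. The smooth elements form a dense subalgebra closed under holomorphic functional calculus.

Let $F\subset SL_2(\Z)$ be finite, and let $A$ be $A_\theta$ or $A_J$. An \emph{$F$-module} will mean a finitely generated projective right Hilbert $A$-module with a compatible action of $F$. Each has the form $Q(\C^k\otimes A)$, where $\lambda$ is a unitary representation of $F$ on $\C^k$ and $Q\in M_k\otimes A$ is a projection fixed by all $\operatorname{Ad}\lambda(g)\otimes g$. These modules correspond to the finitely generated projective modules over $A\rtimes F$, and their Grothendieck group is $K_0^F(A)\cong K_0(A\rtimes F)$. We write $x\ge0$ if $x$ is the class of an $F$-module, $\tau(x)$ for the trace of the underlying class in $K_0(A_\theta)$, and $[f]$ for the class of $fA$ when $f\in A^F$ is a projection. The following facts are known.

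\begin{enumerate}
\item[(F1)] For $\theta\in J$, evaluation $K_0^F(A_J)\to K_0^F(A_\theta)$ is an isomorphism \cite[Corollary 1.11 and Section 2]{ELPW}. We use it to identify all these groups with one group $K^F$. Positivity and the trace still depend on $\theta$.
\item[(F2)] The trace of $x\in K^F$ at $\theta$ is $a+b\theta$, where $a$ and $b$ are the rank and the degree of the underlying virtual bundle over $\mathbb T^2$ at $\theta=0$, for a suitable orientation \cite{C,E}. We call $(a,b)$ the \emph{type} of $x$. For trivial $F$, the type is an isomorphism onto $\Z^2$.
\item[(F3)] Let $\theta$ be irrational. For nontrivial $F$, the algebra $A_\theta\rtimes F$ is simple and AF with a unique tracial state, and $A_\theta^F$ is AF \cite{ELPW}. Hence $F$-modules satisfy cancellation, and every class of positive trace is positive. These two conclusions also hold for trivial $F$ \cite{R1}.
\end{enumerate}

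An $H$-module $E$ induces the $G$-module $\Ind E=\C[G]\otimes_{\C[H]}E$, with $(g\otimes\xi)c=g\otimes\xi g^{-1}(c)$. It is an orthogonal sum of $n$ submodules, which $G$ permutes as it permutes $G/H$. In particular $\Ind(fA)=\bigoplus_{gH}g(f)A$. Since $G$ is Abelian, it acts on $K^H$, and the restriction to $H$ of $[1]-\Ind x$ is
\begin{equation}\label{w}
w(x)=[1]-\sum_{gH\in G/H}gx\ \in K^H.
\end{equation}

We shall correct approximate solutions by symmetric orthogonalization.

\begin{lemma}\label{perturb}
Let $f\in A^H$ be a projection and let $v\in A^Hf$. Suppose that the matrix $(g(v)^*g'(v))_{gH,g'H}$ is at distance less than $1$ from $\operatorname{diag}(g(f))$. Put $s=\sum_{gH}g(vv^*)$ and $v'=s^{-1/2}v$, the inverse being taken on the support of $s$. Then $v'\in A^H$, $v'^*v'=f$, and $v'v'^*$ is $(G,H)$-orthogonal. Consequently, if $e\in A_\theta$ is $(G,H)$-orthogonal, then
\begin{enumerate}
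\item[(a)] $e$ extends to a field of $(G,H)$-orthogonal projections near $\theta$;
\item[(b)] $e$ is equivalent in $A_\theta^H$ to a smooth projection, and for any such smooth projection $f$ there is a smooth $v'\in A_\theta^H$ with $v'^*v'=f$ and $v'v'^*$ $(G,H)$-orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the row $(g(v))_{gH}$. Then $r^*r$ is invertible in the corner defined by $\operatorname{diag}(g(f))$. So $0$ is not an accumulation point of the spectrum of $s=rr^*\in A^G$, and $s^{-1/2}r=(g(v'))_{gH}$ is a partial isometry with initial projection $\operatorname{diag}(g(f))$. This is the first assertion.

For (a), lift $e$ to a self-adjoint $H$-invariant section. On a small interval, functional calculus turns it into a projection $f$ whose translates are nearly orthogonal, and we take $v=f$. For (b), a smooth projection equivalent to $e$ is obtained by approximation and functional calculus. Given such an $f$, take for $v$ a smooth approximation in $A_\theta^Hf$ to a partial isometry from $f$ to $e$.
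\end{proof}

\section{Positivity at rational angles}

This section proves the following form of Theorem \ref{class}.

\begin{theorem}\label{criterion}
Let $\theta$ be real. A class $x\in K_0^H(A_\theta)$ is the class of a $(G,H)$-orthogonal projection if and only if
\[
n\tau(x)<1,\qquad x\ge0,\qquad w(x)\ge0 .
\]
Two $(G,H)$-orthogonal projections with the same class are conjugate by a unitary of $A_\theta^G$.
\end{theorem}

Let $\theta=p/q$ in lowest terms, with $q\ge1$. The centre of $A_\theta$ is generated by the $W_j$ with $j\in q\Z^2$. Its spectrum $X$ is a two-torus, on which the dual group of $q\Z^2$ acts simply transitively, and $A_\theta$ is the section algebra of a bundle of $q\times q$ matrix algebras over $X$. Write $\rho_P$ for the irreducible representation at $P\in X$.

An element $g\ne1$ of finite order acts affinely on $X$. Its fixed set $X^g$ is a coset of the annihilator of $(1-g)q\Z^2$, so it has
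\[
d_g=\det(1-g)=2-\zeta_g-\bar\zeta_g>0
\]
points, where $\zeta_g,\bar\zeta_g$ are the eigenvalues of $g$. Note that $\sum_{g\ne1}d_g=2|F|$ when $g$ runs over a nontrivial finite subgroup $F$.

The stabilizer $G_P$ is cyclic. We may therefore fix a unitary representation $u_P$ of $G_P$ on $\C^q$ with $u_P(g)\rho_P(c)u_P(g)^*=\rho_P(g(c))$. If $F\subset G$ and $E$ is an $F$-module, then the fibre $E_P=E\otimes_{\rho_P}\C^q$ is a representation of $F_P$, of dimension $\rk E=q\tau(E)$. A class $x$ likewise has virtual representations $x_P$. We write $x_P\ge0$ if all multiplicities in $x_P$ are nonnegative.

The first lemma is an equivariant version of the usual comparison argument for vector bundles. (For a use of such comparison over rational noncommutative tori, see \cite{ETV}.)

\begin{lemma}\label{local}
For rational $\theta$, $F$-modules satisfy cancellation. A class $x$ of positive rank is positive if and only if $x_P\ge0$ for all $P\in X$.
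\end{lemma}

\begin{proof}
Let $E,E'$ be $F$-modules of ranks $r<r'$. Equivariant module maps $E\to E'$ are the invariant sections of an $F$-vector bundle over $X$ with fibres $\operatorname{Hom}(E_P,E'_P)$. By polar decomposition, a map that is injective on each fibre identifies $E$ with a direct summand of $E'$. The injective maps $\C^r\to\C^{r'}$ form a space homotopy equivalent to a complex Stiefel manifold, which is $2(r'-r)$-connected and so $2$-connected. Give $X$ an invariant cell structure in which the finitely many points with nontrivial stabilizer are vertices and the cells of positive dimension are permuted freely.

Suppose that $x=[E']-[E]$ has $x_P\ge0$ for all $P$. Then equivariant injections can be chosen at the vertices. Extend them over one cell in each orbit of $1$-cells and transport by $F$; then do the same for the $2$-cells. This makes $E$ a summand of $E'$, so $x\ge0$. The converse is clear.

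Any two invariant injective sections are homotopic through such sections. Indeed, the equivariant injections at a vertex form the complement of a proper algebraic subset of a complex vector space, which is path connected. The remaining cells of $X\times[0,1]$ are free and have dimension at most $3$. Hence all embeddings of $E$ in $E'$ have isomorphic complements. This proves that $E\oplus E_1\cong E\oplus E_2$ implies $E_1\cong E_2$ when $E_1\ne0$. If $E_1=0$, then $E_2$ has rank zero and vanishes too.
\end{proof}

For $x\in K^F$, $1\ne g\in F$ and rational $\theta$, put
\[
N_g(x)=\sum_{P\in X^g}|\Tr(g\,|\,x_P)|^2 .
\]
This number lets us compare different rational angles. It is closely related to the unbounded traces used in \cite{W3}, and to the Euler form for the equivariant holomorphic bundles studied in \cite{P}.

\begin{lemma}\label{norm}
The number $N_g(x)$ does not depend on the rational number $\theta$, and $N_g([1])=d_g$.
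\end{lemma}

\begin{proof}
We first show that every smooth $c\in A_\theta$ satisfies
\begin{equation}\label{parseval}
\sum_{P\in X^g}|\Tr(\rho_P(c)u_P(g))|^2=d_g\sum_{l\in\Z^2}\tau(W_l\,c\,W_{gl}^*\,c^*).
\end{equation}
Let $L$ be a set of representatives for $\Z^2/q\Z^2$, and let $\tr=q^{-1}\Tr$. By irreducibility, $\sum_{l\in L}\rho_P(W_l)B\rho_P(W_l)^*=q\Tr(B)1$ for $B\in M_q$. Multiply by $B^*$, apply $\tr$, and take $B=\rho_P(c)u_P(g)$. The result is
\[
|\Tr(\rho_P(c)u_P(g))|^2=\sum_{l\in L}\tr\rho_P(W_l\,c\,W_{gl}^*\,c^*).
\]
Next, for smooth $c'$ we have
\[
\sum_{P\in X^g}\tr\rho_P(c')=d_g\sum_{j\in q\Z^2}\tau(W_jW_{gj}^*c').
\]
Indeed, both sides vanish on $W_m$ unless $m\in(1-g)q\Z^2$, and both equal $d_g$ on $W_{gj}W_j^*$ for $j\in q\Z^2$. These $W_j$ are central and $[gj,gl]=[j,l]$, so the two formulas combine to give \eqref{parseval}. Taking $c=1$ gives $N_g([1])=d_g$.

Over any compact interval $J$, write $x$ as the difference of two modules given by smooth projections $Q_\pm$ and representations $\lambda_\pm$. Put
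\[
c=(\Tr\otimes\mathrm{id})(Q_+\lambda_+(g))-(\Tr\otimes\mathrm{id})(Q_-\lambda_-(g))\in A_J .
\]
At each rational $\theta\in J$, the left side of \eqref{parseval} is then $N_g(x)$. The right side is a uniformly convergent series of continuous functions of $\theta\in J$. Finally, $N_g(x)$ is an integer, because the characters take values in $\Z[i]$ or in $\Z[e^{2\pi i/3}]$. A continuous function on $J$ with integer values at all rational points is constant.
\end{proof}

The next lemma says that positivity of the complement can be tested after restricting to $H$.

\begin{lemma}\label{restrict}
Let $\theta$ be real and $x\in K_0^H(A_\theta)$. If $n\tau(x)<1$ and $w(x)\ge0$, then $y=[1]-\Ind x$ is positive in $K_0^G(A_\theta)$.
\end{lemma}

\begin{proof}
By (F3) we may assume $\theta=p/q$. By Lemma \ref{local} it suffices to show that $y_P\ge0$ at each point with nontrivial stabilizer $F=G_P$. Put $k=|F|$. For a character $\chi$ of $F$, let $m_\chi$ and $y_\chi$ be its multiplicities in $u_P$ and $y_P$. The virtual representation $(\Ind x)_P$ is induced from $F\cap H$. Hence $m_\chi-y_\chi$ depends only on $\chi|_{F\cap H}$. By Parseval's identity on $F$ and Lemma \ref{norm},
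\begin{equation}\label{variance}
\sum_\chi\Bigl(m_\chi-\frac qk\Bigr)^2=\frac1k\sum_{g\ne1}|\Tr u_P(g)|^2\le\frac1k\sum_{g\ne1}d_g=2 .
\end{equation}

Suppose that $y_\chi\le-1$. Since $w(x)\ge0$, the restriction of $y_P$ to $F\cap H$ is positive. So some character $\psi$ that agrees with $\chi$ on $F\cap H$ has $y_\psi\ge1$, and then $m_\psi-m_\chi=y_\psi-y_\chi\ge2$. This forces equality in \eqref{variance}, with $m_\psi=q/k+1$, $m_\chi=q/k-1$, and all other multiplicities equal to $q/k$. It follows that
\[
|\psi(g)-\chi(g)|^2=|\Tr u_P(g)|^2=d_g>0\qquad(1\ne g\in F).
\]
Thus $F\cap H$ is trivial, and the multiplicities in $u_P$ and $y_P$ differ by a constant. Hence $y_\psi=1$, $y_\chi=-1$, and all other multiplicities in $y_P$ vanish. This contradicts $\rk y>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{criterion} and \ref{class}]
Let $e$ be $(G,H)$-orthogonal. Then $[e]\ge0$, the class $w([e])=[1-\sum_{gH}g(e)]$ is positive, and $n\tau(e)\le1$. Suppose that $n\tau(e)=1$. Then $\sum_{gH}g(e)=1$, and $\theta$ is rational because $1/n\in\Z+\Z\theta$. For $g\in G\setminus H$ and $P\in X^g$, the unitary $u_P(g)$ permutes the $n$ resulting summands of $\C^q$ without fixing any, so its trace is zero. This contradicts $N_g([1])=d_g$.

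Conversely, let $x=[E]$ satisfy the three conditions. Cancellation holds at every $\theta$, by (F3) and Lemma \ref{local}. So Lemma \ref{restrict} gives a $G$-module $E'$ and an isomorphism $\Ind E\oplus E'\cong A_\theta$, which we may take to be unitary. The image of $1\otimes E$ is $eA_\theta$ for a projection $e\in A_\theta^H$, and the image of $g\otimes E$ is $g(e)A_\theta$. Thus $e$ is $(G,H)$-orthogonal and $[e]=x$.

If $e'$ is another such projection, cancellation gives $v\in A_\theta^H$ with $v^*v=e$ and $vv^*=e'$. The sum $\sum_{gH}g(v)$ is a partial isometry in $A_\theta^G$. By cancellation of $G$-modules it extends to a unitary $u\in A_\theta^G$, and $ueu^*=e'$.

Theorem \ref{class} is the case $x=[f]$. Indeed, by cancellation, $w([f])\ge0$ is the subequivalence stated there, and projections of $A_\theta^H$ with the same class are unitarily equivalent in $A_\theta^H$.
\end{proof}

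\section{Construction of the fields}

Fix $a,b$ and $I$ as in Theorem \ref{main}. We first choose the class of the field.

\begin{proposition}\label{choice}
There is a class $x\in K^H$ of type $(a,b)$ such that $x\ge0$ and $w(x)\ge0$ at every $\theta\in I$.
\end{proposition}

For any $x$ of type $(a,b)$, the class $w(x)$ has type $(1-na,-nb)$, and both classes have positive trace on $I$. If $H$ is trivial, this proves the proposition, by (F3) and Lemma \ref{local}. Otherwise $H$ has prime order $\ell\in\{2,3\}$. Fix a generator $g_0$ of $H$, and write $N=N_{g_0}$ and $d=d_{g_0}$. Thus $d=4$ if $\ell=2$, and $d=3$ if $\ell=3$.

\begin{lemma}\label{bound}
At a rational angle, let $z\in K^H$ have rank $r\ge1$. If $r+\ell>(\ell-1)\sqrt{N(z)}$, then $z\ge0$. In particular, a class with $N(z)\le d$ is positive at every real $\theta$ where its trace is positive.
\end{lemma}

\begin{proof}
At a fixed point of $H$, each multiplicity is an integer and is at least $(r-(\ell-1)\sqrt{N(z)})/\ell>-1$. So Lemma \ref{local} applies. The last assertion follows from (F3) and the inequalities $3>\sqrt4$ and $4>2\sqrt3$.
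\end{proof}

By Lemma \ref{norm} we may compute $N$ at $\theta=0$. There we take every $u_P$ trivial, and $K^H$ is the equivariant $K$-theory of the torus $X$. Define the \emph{signature} of $z$ to be the vector $t(z)=(\Tr(g_0\,|\,z_P))_{P\in X^{g_0}}\in\C^d$ at $\theta=0$. Then $N(z)=\|t(z)\|^2$, and \eqref{w} gives
\begin{equation}\label{tw}
t_P(w(x))=1-\sum_{gH\in G/H}t_{gP}(x).
\end{equation}

\begin{lemma}\label{standard}
There is a primitive $\ell$-th root of unity $\omega$ such that each of the following vectors $t$ is the signature of a class of type $(a',b')$.
\begin{enumerate}
\item[(S0)] If $a'\equiv0\pmod\ell$: any vector with one entry $\eta(1-\omega^{-b'})$, where $\eta^\ell=1$, and all other entries zero.
\item[(S1)] If $a'\equiv\varepsilon\pmod\ell$, where $\varepsilon=\pm1$: any vector such that the entries of $\varepsilon t$ are $\ell$-th roots of unity with product $\omega^{\varepsilon b'}$.
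\end{enumerate}
\end{lemma}

\begin{proof}
Make $X$ a complex torus on which $H$ acts by rotations. For $P\in X^{g_0}$, let $L_P$ be whichever of the equivariant line bundles $\mathcal O(\pm P)$ has degree one for the orientation in (F2). On the fibres of $L_P$ over the other fixed points, $g_0$ acts trivially. The fibre over $P$ is the tangent or the cotangent line, on which $g_0$ acts by a primitive root $\omega$ independent of $P$.

The class $[1]-[L_P^{-b'}]$, tensored with a character of $H$, realizes (S0). The classes $\varepsilon[\bigotimes_PL_P^{k_P}]$ realize (S1). In both cases the type is correct modulo $\ell$. It can be made exactly $(a',b')$ by adding a class induced from the trivial group, since these classes have signature zero and their types exhaust $\ell\Z^2$.
\end{proof}

Call these vectors \emph{standard for $(a',b')$}. They satisfy $\|t\|^2\le d$.

\begin{proof}[Proof of Proposition \ref{choice}]
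We always take $t(x)$ standard for $(a,b)$, so that $x\ge0$ on $I$ by Lemma \ref{bound}. The class $w=w(x)$ is positive on $I$ in each of the following situations.
\begin{enumerate}
\item[(A)] $N(w)\le d$.
\item[(B)] The type of $w$ is divisible by $\ell^2$, and $N(w)\le16$.
\item[(C)] The type of $w$ is $\ell(a',b')$, and $t(w)$ is a sum of $\ell$ vectors standard for $(a',b')$.
\end{enumerate}
Only rational angles need checking. Both (A) and (B) follow from Lemma \ref{bound}, the rank in (B) being at least $\ell^2$. In (C), let $z_1,\dots,z_\ell$ be classes of type $(a',b')$ with the given signatures. They are positive on $I$. The class $w-\sum z_i$ has type zero and $N=0$. By Lemma \ref{norm}, all its fibres vanish at every rational angle. So $w_P=\sum_i(z_i)_P\ge0$, and Lemma \ref{local} applies.

It remains to reach (A), (B) or (C) for each of the three possible pairs of groups. The values of $t(w)$ below come from \eqref{tw}.

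\medskip\noindent\emph{Case 1: $(G,H)=(\Z_4,\Z_2)$.} List the four points of $X^{g_0}$ so that $G$ fixes the first two and interchanges the last two. The following choices all satisfy (A).
\[
\begin{array}{c|c|c}
(a,b)\bmod2&t(x)&t(w)\\ \hline
(0,0)&(0,0,0,0)&(1,1,1,1)\\
(0,1)&(0,0,0,2)&(1,1,-1,-1)\\
(1,1)&(1,1,1,-1)&(-1,-1,1,1)\\
(1,0)&(1,1,1,1)&(-1,-1,-1,-1)
\end{array}
\]

\medskip\noindent\emph{Case 2: $(G,H)=(\Z_6,\Z_2)$.} Now $G$ fixes the first point and permutes the other three cyclically. For $(a,b)\equiv(0,0),(0,1),(1,1)$, use the same $t(x)$ as in Case 1. Then $t(w)$ is $(1,1,1,1)$, $(1,-1,-1,-1)$, $(-2,0,0,0)$, respectively, and (A) holds.

If $(a,b)\equiv(1,0)$, the type of $w$ is $2(a',b')$ for some integers $a',b'$, and we choose as follows.
\[
\begin{array}{c|c|c|c}
(a',b')\bmod2&t(x)&t(w)&\text{situation}\\ \hline
(0,0)&(1,1,1,1)&2(-1,-1,-1,-1)&\mathrm{(B)}\\
(1,0)&(1,1,1,1)&2(-1,-1,-1,-1)&\mathrm{(C)}\\
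(1,1)&(1,1,-1,-1)&2(-1,1,1,1)&\mathrm{(C)}\\
(0,1)&(-1,-1,1,1)&2(2,0,0,0)&\mathrm{(C)}
\end{array}
\]

\medskip\noindent\emph{Case 3: $(G,H)=(\Z_6,\Z_3)$.} Here $G$ fixes the first of the three points and interchanges the other two. Congruences are now modulo $3$. Start from these choices.
\[
\begin{array}{c|c|c}
a\bmod3&t(x)&t(w)\\ \hline
0&(0,0,1-\omega^{-b})&(1,\omega^{-b},\omega^{-b})\\
1&(1,1,\omega^{b})&-(1,\omega^{b},\omega^{b})\\
-1&-(\omega^{-b},\omega,\omega^2)&(1+2\omega^{-b},0,0)
\end{array}
\]
Since $|1+2\omega^{\pm1}|^2=3$, they satisfy (A) unless $(a,b)\equiv(-1,0)$. In that case the type of $w$ is $3(a',b')$ for some integers $a',b'$.

If $a'\equiv0$, keep the choice in the table, so that $t(w)=(3,0,0)$. If also $b'\equiv0$, then (B) holds. Otherwise $\beta=\omega^{-b'}$ is primitive, and the identity $3=(1-\beta)+(1-\beta)+\beta(1-\beta)$ gives (C).

If $a'\equiv\varepsilon=\pm1$, take instead $t(x)=-\gamma^{\varepsilon}(1,1,1)$, where $\gamma$ is a primitive cube root of unity. This vector is standard for $(a,b)$. Since $\varepsilon(1+2\gamma^\varepsilon)=1+2\gamma$, we have
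\[
\varepsilon t(w)=(1,1,1)+(\gamma,\gamma,\gamma)+(\gamma,\gamma,\gamma)=(1,\gamma,\gamma)+(\gamma,1,\gamma)+(\gamma,\gamma,1).
\]
If $b'\equiv0$, the first decomposition gives (C). Otherwise choose $\gamma$ with $\gamma^2=\omega^{\varepsilon b'}$, and the second decomposition gives (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last sentence of the theorem is contained in Theorem \ref{criterion}. Let $x$ be as in Proposition \ref{choice}. By Theorem \ref{criterion}, at each $\theta\in I$ there is a $(G,H)$-orthogonal projection of class $x$. By Lemma \ref{perturb}(a) it extends to a field near $\theta$, and by (F1) this field has class $x$ at every point. By compactness of the closed subintervals of $I$, there is an increasing sequence $(\theta_k)_{k\in\Z}$ of irrational numbers, tending to the two ends of $I$, such that each $J_k=[\theta_k,\theta_{k+1}]$ carries such a field $e^{(k)}$.

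By Theorem \ref{criterion}, the values of $e^{(0)}$ and $e^{(1)}$ at $\theta_1$ are conjugate by a unitary of $A_{\theta_1}^G$. This algebra is AF, so the unitary is a product of exponentials and lifts to a unitary of $A_{J_1}^G$. Conjugate $e^{(1)}$ by the lift. The new field is still $(G,H)$-orthogonal of class $x$, and it agrees with $e^{(0)}$ at $\theta_1$. Repeat this on $J_2,J_3,\dots$ and on $J_{-1},J_{-2},\dots$. The pieces join to a continuous field on $I$, whose trace is $a+b\theta$ by (F2).
\end{proof}

\section{Schwartz functions}

We use the Bargmann transform (see \cite[Chapter 1]{F}) to identify $L^2(\R)$ with the Fock space $\mathcal F$ of entire functions that are square integrable against $e^{-\pi|z|^2}$. For $z\in\C$ and $|\zeta|=1$, define unitaries by
\[
(\pi_z\xi)(z')=e^{\pi\bar zz'-\pi|z|^2/2}\xi(z'-z),\qquad (R_\zeta\xi)(z')=\xi(\bar\zeta z').
\]
They satisfy $\pi_z\pi_{z'}=e^{\pi i\im(\bar zz')}\pi_{z+z'}$ and $R_\zeta\pi_zR_\zeta^*=\pi_{\zeta z}$. On $L^2(\R)$, the $\pi_z$ are the time-frequency shifts up to phases, $R_{-1}$ is the parity operator, and $R_{\pm i}$ are the Fourier transform and its inverse. The vectors $k_z=\pi_z1$ are the shifted normalized Gaussians.

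Choose a real linear isomorphism $j\colon\R^2\to\C$ with $\im(\overline{jm}\,jk)=[m,k]$ that turns $G$ into a group of rotations, and put $\Lambda=j(\Z^2)$. For the Fourier transform, take $jm=m_1-im_2$. For $\theta>0$ let
\[
D=\sqrt\theta\,\Lambda,\qquad D^\perp=\Lambda/\sqrt\theta .
\]
Then $W_m\mapsto\pi_{\sqrt\theta jm}$ is a faithful representation of $A_\theta$. It commutes with $\pi_y$ for $y\in D^\perp$, and the rotations $R_\zeta$ implement the action of $G$.

For Schwartz functions, $\langle h,h\rangle_{D^\perp}=1$ means that $(\pi_yh)_{y\in D^\perp}$ is orthonormal, and $\langle h,h'\rangle_{D^\perp}=0$ means that $h'$ is orthogonal to this family. Rieffel's associativity formula \cite[Section 2]{R2} (see also \cite{L}) reads
\begin{equation}\label{janssen}
\langle h,h\rangle_D:=\theta\sum_{z\in D}\langle h,\pi_zh\rangle\pi_z=\sum_{y\in D^\perp}\langle\,\cdot\,,\pi_yh\rangle\pi_yh .
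\end{equation}
So if $\langle h,h\rangle_{D^\perp}=1$, then $\langle h,h\rangle_D$ is a smooth projection of trace $\theta$, whose range is the closed span of the $\pi_yh$.

We follow Boca in orthonormalizing Gaussians, but we centre them on an orbit with stabilizer $H$ instead of at the origin. Choose $c\in\C$ whose class in $\C/\Lambda$ has stabilizer exactly $H$ in $G$. If $H$ is trivial, a generic point will do. Otherwise $n$ is prime, and any point fixed by $H$ but not by $G$ will do; such points exist by the count of fixed points in Section 4. For the Fourier transform take $c=\frac12$. Put
\[
S=(Gc+\Lambda)/\sqrt\theta,\qquad s_0=c/\sqrt\theta,\qquad
\Gamma_{s,s'}=\langle k_{s'},k_s\rangle=e^{\pi s\bar s'-\pi(|s|^2+|s'|^2)/2}\quad(s,s'\in S).
\]

\begin{proposition}\label{gauss}
Let $0<\theta<1/n$. Then $\Gamma$ is positive and invertible on $\ell^2(S)$, and
\begin{equation}\label{explicit}
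h=\sum_{s\in S}(\Gamma^{-1/2})_{s,s_0}\,k_s
\end{equation}
is a Schwartz function with $\langle h,h\rangle_{D^\perp}=1$. The projection $\langle h,h\rangle_D$ is $(G,H)$-orthogonal.
\end{proposition}

\begin{proof}
The theorem of Seip and Wallst\'en \cite{SW} states that a uniformly discrete set of upper uniform density less than $1$ is interpolating for $\mathcal F$. Equivalently, the corresponding vectors $k_s$ form a Riesz sequence. Our set $S$ consists of $n$ distinct cosets of $D^\perp$, so it has density $n\theta<1$. Hence $\Gamma$ is bounded, positive and invertible, and the vectors $h_{s'}=\sum_s(\Gamma^{-1/2})_{s,s'}k_s$ are orthonormal.

The entries of $\Gamma$ have modulus $e^{-\pi|s-s'|^2/2}$. So $\Gamma$ is a norm-smooth element for the action of $\R^2$ on $B(\ell^2(S))$ given by conjugation with the characters of $\C$. By holomorphic functional calculus $\Gamma^{-1/2}$ is smooth too, so its entries decrease rapidly in $|s-s'|$. The Schwartz seminorms of $k_s$ grow polynomially in $s$. Therefore $h=h_{s_0}$ is a Schwartz function.

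A unitary that permutes the $k_s$ up to phases induces a unitary on $\ell^2(S)$ commuting with $\Gamma$. It therefore permutes the $h_s$ in the same way. Thus $\pi_yh_s$ is a unimodular multiple of $h_{s+y}$ for $y\in D^\perp$, and $R_\zeta h_s=h_{\zeta s}$ for $\zeta\in G$. In particular $\langle h,h\rangle_{D^\perp}=1$. By \eqref{janssen}, $R_\zeta\langle h,h\rangle_DR_\zeta^*$ is the projection onto the closed span of $\{h_s:s\in\zeta s_0+D^\perp\}$. Two such cosets are equal if the rotations agree modulo $H$, and are disjoint otherwise.
\end{proof}

\begin{remark}
The coefficients in \eqref{explicit} are given by the geometrically convergent series
\[
\Gamma^{-1/2}=M^{-1/2}\sum_{k\ge0}\binom{2k}{k}4^{-k}(1-\Gamma/M)^k,\qquad M\ge\|\Gamma\| .
\]
In the Fourier case, $S$ is a translate of a square lattice of covolume $1/(2\theta)$, and one may take $M=(\sum_{k\in\Z}e^{-\pi k^2/(4\theta)})^2$.
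\end{remark}

\begin{proof}[Proof of Theorem \ref{schwartz}]
If $h$ is as in (i), then by \eqref{janssen} the projection $\langle h,h\rangle_D$ satisfies \eqref{FO} and has trace $\theta$. Hence $\theta<\frac12$. Proposition \ref{gauss} gives the converse.

For (ii), let $\theta<\frac12$. Consider any even Schwartz function $h_0$ with $\langle h_0,h_0\rangle_{D^\perp}=1$. Such functions exist: apply the argument of Proposition \ref{gauss} with $S=D^\perp$ and $s_0=0$. The projection $f=\langle h_0,h_0\rangle_D$ is flip invariant. For $\kappa\in\Z^2/2\Z^2$, let
\[
\phi_\kappa\Bigl(\sum_m c_mW_m\Bigr)=\sum_{m\in\kappa}c_m .
\]
These are the unbounded traces of the flip, as in \cite{W3}. We claim that $\phi_\kappa(f)=\frac12$ for all $\kappa$.

The function $\alpha(z)=\langle h_0,\pi_zh_0\rangle$ is a real even Schwartz function. Its symplectic Fourier transform is the Wigner function of $h_0$, which for even $h_0$ gives
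\[
\int_\C\alpha(z)e^{2\pi i\im(\bar yz)}\,dz=2\alpha(2y).
\]
The lattice $2D$ has covolume $4\theta$ and symplectic dual $\frac12D^\perp$. Also $\alpha(0)=1$, and $\alpha$ vanishes on $D^\perp\setminus\{0\}$. By Poisson summation, the sum of $\alpha$ over any coset of $2D$ is $1/(2\theta)$. The claim now follows from \eqref{janssen}.

Suppose that $\theta=p/q$ in lowest terms. Since $W_lW_mW_l=W_{m+2l}$, the right side of \eqref{parseval} for the flip is $4\sum_\kappa|\phi_\kappa(c)|^2$. The map $\sigma$ permutes the $\phi_\kappa$, so for $c=1-f-\sigma(f)$ their four values are $0,-1,-1,-1$. Hence, whatever the choice of $h_0$, the class $w=w([f])$ satisfies
\[
N(w)=12,\qquad \rk w=q-2p .
\]
A $\Z_2$-module of rank one has $N=4$. So if $q=2p+1$, then $w$ is not positive and $f\sigma(f)\ne0$. This excludes the angles $p/(2p+1)$.

If $q-2p\ge2$, then $w\ge0$ by Lemma \ref{bound}, because $4>\sqrt{12}$. If $\theta$ is irrational, then $w([f])\ge0$ by (F3). In either case, Theorem \ref{criterion} and Lemma \ref{perturb}(b) give a smooth flip invariant $v$ such that $v^*v=f$ and $e=vv^*$ satisfies \eqref{FO}. Put $h=vh_0$. This is an even Schwartz function. The vectors $\pi_yh=v\pi_yh_0$, $y\in D^\perp$, form an orthonormal basis of the range of $e$, while $\hat h$ lies in the range of $\sigma(e)$. Thus $\langle h,h\rangle_{D^\perp}=1$, $\langle h,\hat h\rangle_{D^\perp}=0$, and $\langle h,h\rangle_D=e$.
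\end{proof}

\begin{remark}
For an even Schwartz function, it makes no difference whether one asks that $\langle h,h\rangle_{D^\perp}$ be $1$ or merely invertible, since $h\langle h,h\rangle_{D^\perp}^{-1/2}$ is again such a function. So (ii) is the exact range of validity of \cite[Theorem 3.1]{W1}. The exceptional angles resemble the values $p/(p+1)$ of the lattice covolume at which, by Lyubarskii and Nes \cite{LN}, no odd Schwartz function generates a Gabor frame.
\end{remark}

\end{document}
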